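\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\setlist[enumerate]{label={\rm(\arabic*)}}

\title{Character Tables and the Composition Factors of Sylow Normalizers}
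\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. A. Schaeffer Fry's proof of a conjecture of G. Navarro shows that the character table of a finite group detects whether a Sylow $2$-subgroup is self-normalizing. We prove that, for every finite group and every prime $p$, the character table determines which simple groups are composition factors of a Sylow $p$-normalizer. In particular, it determines the primes dividing the order of that normalizer, which I. M. Isaacs and Navarro had shown under a solvability hypothesis. The table also determines the multiplicities of the composition factors, apart from the contributions of noncyclic abelian chief factors, and it determines the index of a Sylow subgroup in its normalizer whenever this index is a prime power.

\vspace{0.25cm}

\noindent\textit{Mathematics Subject Classification:} 20C15, 20D20, 20D06
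\end{abstract}

\section{Introduction}

Let $G$ be a finite group, $p$ a prime, and $P\in\Syl_p(G)$. By the character table of $G$ we mean only the matrix of values of the characters in $\Irr(G)$, without power maps or element orders. Let $\sigma$ be the Galois automorphism that squares the roots of unity of odd order and acts trivially on those of $2$-power order.

The following statement was predicted by G. Navarro \cite{Nav04} as a consequence of his refinement of the McKay conjecture, and was proved in \cite{SF19}.

\begin{theorem*}[Schaeffer Fry]
Let $p=2$. Then $N_G(P)=P$ if and only if $\sigma$ fixes all characters of odd degree in $\Irr(G)$.
\end{theorem*}

Thus the character table detects whether $N_G(P)/P$ is trivial. For odd $p$ this had been shown by Navarro, Tiep, and Turull \cite{NTT07}. The condition $N_G(P)=PC_G(P)$ was later characterized in a similar way \cite{NTV19,SFT18}. The theorem above is now a special case of the McKay--Navarro conjecture for the prime $2$, which was established by Ruhstorfer and Schaeffer Fry \cite{RSF25}.

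Much less is known about what the character table says when $N_G(P)/P$ is not trivial. The main problem is the following; see \cite{Mor26} for a recent discussion.

\begin{question}[Navarro]\label{q:order}
Does the character table of $G$ determine $|N_G(P)|$?
\end{question}

Navarro and Rizo \cite{NR16} gave a positive answer for $p$-solvable groups in which $P$ is abelian or has exponent $p$. Isaacs and Navarro \cite{IN02} showed that the table detects whether a prime $r$ divides $|N_G(P)|$, provided that $G$ is $r$-solvable. Partial results on this divisibility without solvability hypotheses appear in \cite{GNT16,GP22}.

Our main result describes $N_G(P)/P$ from the character table, for all finite groups and all primes.

\begin{theoremA}
Let $G$ and $G^*$ be finite groups with the same character table, and let $p$ be a prime. Let $P\in\Syl_p(G)$ and $P^*\in\Syl_p(G^*)$, and write $N=N_G(P)$ and $N^*=N_{G^*}(P^*)$.
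\begin{enumerate}
\item A simple group is a composition factor of $N$ if and only if it is a composition factor of $N^*$.
\item It has the same multiplicity in $N$ and in $N^*$, except possibly when it has prime order $r\neq p$ and some chief factor of $G$ is a noncyclic $r$-group.
\item The indices $[N:PC_G(P)]$ and $[N^*:P^*C_{G^*}(P^*)]$ have the same prime divisors.
\item If $[N:P]$ is a prime power, or if $N/P$ and $N^*/P^*$ are both nilpotent, then $|N|=|N^*|$.
\end{enumerate}
\end{theoremA}

\begin{corollary*}
For every set of primes $\pi$, the character table of a finite group $G$ determines whether $N_G(P)/P$ is a $\pi$-group and whether $N_G(P)/PC_G(P)$ is a $\pi$-group. It also determines whether $N_G(P)$ is solvable.
\end{corollary*}

The case $\pi=\emptyset$ is the statement about character tables obtained in \cite{SF19,NTT07,NTV19,SFT18}. We do not use those results, and our criteria concern conjugacy classes rather than Galois automorphisms. Some change of this kind is necessary, because the Galois action on $\Irr_{2'}(G)$, viewed as a permutation action, does not determine the prime divisors of $|N_G(P)|$. For example, $\sigma$ has orbits of lengths $1$, $2$, and $4$ on the irreducible characters of each of the Frobenius groups $C_{11}\rtimes C_5$ and $C_{13}\rtimes C_3$.

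We do not answer Question \ref{q:order} in full. We do show that the section of $N_G(P)/P$ contributed by a nonabelian chief factor is determined up to isomorphism (Theorem \ref{thm:nonabelian}). What remains is to determine $|C_V(P)|$ for the noncyclic abelian chief factors $V$ of order prime to $p$.

In Section \ref{sec:tables} we show that the character table detects the $P$-invariant $p$-regular classes of a normal subgroup. In Section \ref{sec:action} we recover from the table the orbits of $P$ on the simple factors of a chief factor, together with two invariants of the automorphisms that $P$ induces on each factor. In Section \ref{sec:proof} we use the classification of finite simple groups to show that these invariants suffice, and we deduce Theorem A.

\section{Character Tables and Normal Subgroups}\label{sec:tables}

\subsection{The General Setting}

For the rest of the article we fix $G$, $G^*$, $p$, $P$, $P^*$, $N$, and $N^*$ as in Theorem A. We also fix bijections $\cC\mapsto\cC^*$ of conjugacy classes and $\chi\mapsto\chi^*$ of irreducible characters that preserve character values. We call an object attached to $G$ \emph{determined} if these bijections match it with the object attached in the same way to $G^*$.

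The class sizes, the inverse of a class, and the class multiplication coefficients are determined. So are the normal subgroups, and if $L\lhd G$ corresponds to $L^*\lhd G^*$, we obtain bijections of the same kind for $G/L$ and $G^*/L^*$. The primes dividing the order of an element $g$, and the class of its $p'$-part $g_{p'}$, are determined \cite[Theorems 8.20 and 8.21]{Isa76}. We also use the theorem that corresponding chief factors of $G$ and $G^*$ are isomorphic \cite{KLST90,KS95}; see also \cite[Section 4]{NS23}.

\subsection{Stable Classes}

Let $K\lhd G$ and $x\in K$. We call $x^G$ \emph{stable} (with respect to $K$) if it contains a $K$-class fixed by $P$. Since $G$ permutes the $K$-classes in $x^G$ transitively, this holds if and only if $p$ does not divide $|x^G|/|x^K|$. The proof of the next lemma uses the induced class functions familiar from Brauer's induction theorem.

\begin{lemma}\label{lem:stable}
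Let $K\lhd G$ and let $x\in K$ be $p$-regular. Then $|C_K(x)|_p$ is determined. Hence so is the set of stable $p$-regular classes of $G$ in $K$.
\end{lemma}

\begin{proof}
Write $C=C_G(x)$ and $C_0=C_K(x)$. For a class function $\chi$ of $G$, put
\[
s(\chi)=\sum_{u}\chi(xu)=\frac{1}{|x^G|}\sum_{g\in K,\ g_{p'}\in x^G}\chi(g),
\]
where $u$ runs over the $p$-elements of $C_0$. The second expression shows that $s(\chi)$ is determined for $\chi\in\Irr(G)$. Let $\mathcal O$ be the localization of the ring of algebraic integers at a maximal ideal containing $p$. It suffices to show that these numbers generate the ideal $|C_0|\mathcal O$.

By a theorem of Frobenius, $\sum_u\psi(u)\in|C_0|\mathcal O$ for every $\psi\in\Irr(C_0)$. Since $x$ is central in $C_0$, the sum $\sum_u\psi(xu)$ differs from this by a root of unity. Hence $s(\chi)\in|C_0|\mathcal O$ for all $\chi\in\Irr(G)$.

Conversely, let $R\in\Syl_p(C)$, and let $\beta$ be the function on $\langle x\rangle\times R$ with value $|\langle x\rangle|$ on $xR$ and value $0$ elsewhere. Then $\beta$, and hence the induced function $\beta^G$, is an $\mathcal O$-linear combination of characters. An element conjugating $xu$ into $xR$ centralizes $x$, so $\beta^G(xu)=\Ind_R^C(1)(u)$. As $\Ind_R^C(1)$ vanishes off the $p$-elements, counting the orbits of $C_0$ on the cosets of $R$ gives
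\[
s(\beta^G)=|C_0|\cdot[C:RC_0].
\]
The second factor is prime to $p$, which completes the proof.
\end{proof}

\subsection{Sections of the Sylow Normalizer}\label{sec:sections}

Let $K/L$ be a chief factor of $G$. Using bars for images in $G/L$, define
\[
\cN(K/L)=N_{\overline K}(\overline P)/(\overline P\cap\overline K)
\quad\hbox{and}\quad
\cN_0(K/L)=O_{p'}\big(C_{\overline K}(\overline P)\big).
\]
The second group embeds naturally in the first. If $K/L$ is a $p$-group, both are trivial. If $K/L$ is an abelian $p'$-group, both equal $C_{K/L}(P)$.

Next let $S$ be a nonabelian simple group, and let $B$ be a $p$-subgroup of $\Out(S)$. Choose a Sylow $p$-subgroup $R$ of the preimage of $B$ in $\Aut(S)$, and put $Q=R\cap S\in\Syl_p(S)$. We define
\[
\nu(B)=C_{N_S(Q)/Q}(R)\quad\hbox{and}\quad \nu_0(B)=C_{QC_S(Q)/Q}(R).
\]
Up to isomorphism, these groups depend only on the conjugacy class of $B$ in $\Out(S)$. The following is standard; compare \cite[Lemma 2.1]{NTT07}.

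\begin{lemma}\label{lem:sections}
\begin{enumerate}
\item The group $N/P$ has a normal series whose factors are the groups $\cN(K/L)$, where $K/L$ runs over the factors of a chief series of $G$.
\item Let $K=\prod_{i\in\Omega}S_i$ be a minimal normal subgroup of $G$, with each $S_i$ nonabelian simple. Let $B_i$ be the image of $N_P(S_i)$ in $\Out(S_i)$. Then
\[
\cN(K)\cong\prod_i\nu(B_i)\quad\hbox{and}\quad\cN_0(K)\cong\prod_i\nu_0(B_i),
\]
where $i$ runs over representatives of the $P$-orbits on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N_{\overline G}(\overline P)=\overline N$, and so $N_{\overline K}(\overline P)=\overline{N\cap K}$. Therefore
\[
(N\cap K)P/(N\cap L)P\cong (N\cap K)/(N\cap L)(P\cap K)\cong\cN(K/L),
\]
which gives (1).

For (2), let $Q=P\cap K$. An element $y\in N_K(Q)$ normalizes $P$ if and only if $[y,P]\leq Q$. Thus $\cN(K)$ is the group of fixed points of $P$ on $N_K(Q)/Q$. Since $C_K(Q)=Z(Q)\times O_{p'}(C_K(Q))$, the group $\cN_0(K)$ is isomorphic to the group of fixed points of $P$ on $QC_K(Q)/Q$. Both quotients are direct products over $\Omega$. A fixed point is specified by its coordinate at one index $i$ in each $P$-orbit, and this coordinate can be any element fixed by $N_P(S_i)$.
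\end{proof}

\section{The Action of a Sylow Subgroup on a Nonabelian Chief Factor}\label{sec:action}

In this section, $K=\prod_{i\in\Omega}S_i$ is a minimal normal subgroup of $G$, with each $S_i$ nonabelian simple, and $t=|\Omega|$. We write $x_i$ for the coordinate of $x\in K$ in $S_i$. The \emph{support} of $x$ is $\{i\mid x_i\neq1\}$, and the \emph{weight} $w(x)$ is the size of the support. Let $W$ be the set of elements of weight $1$.

\subsection{Weights}

\begin{lemma}\label{lem:weight}
The set $W$, and hence the weight function on $K$, is determined.
\end{lemma}

\begin{proof}
Let $W'\subseteq K\setminus\{1\}$ be the union of classes corresponding to the set of elements of weight $1$ in $K^*$. By symmetry, it suffices to prove that $W\subseteq W'$.

The set $W'$ is nonempty and is closed under inversion and $G$-conjugation. In $K^*$, an element of weight at least $2$ has at most two factorizations as a product of two elements of weight $1$. Comparing class multiplication coefficients, we obtain:
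\begin{equation}\label{eq:three}
\hbox{if $1\neq g\in K$ has three factorizations $g=ab$ with $a,b\in W'$, then $g\in W'$.}
\end{equation}
If $a,b\in W'$ do not commute, then $(a,b)$, $(b,b^{-1}ab)$, and $(aba^{-1},a)$ are three distinct factorizations of $ab$. So $W'$ is closed under products of noncommuting elements.

Take $a\in W'$ and $i$ with $a_i\neq1$. Since the conjugates of $a_i$ generate $S_i$, there is $s\in S_i$ such that $a_i^s$ does not commute with $a_i$. Then $a^{-1}a^s\in W'\cap S_i$. Thus $Y=W'\cap S_i$ is a nonempty normal subset of $S_i$, and so generates $S_i$.

We claim that $Y\cup\{1\}$ is a subgroup. We need only consider commuting elements $a,b\in Y$ with $ab\neq1$. The set $Y\setminus C_K(a)$ is nonempty. The subgroup it generates is normalized by $Y\cap C_K(a)$, hence by all of $Y$, and therefore equals $S_i$. So, having chosen $v\in Y\setminus C_K(b)$, we can choose $u\in Y\setminus C_K(a)$ that does not commute with $v$. The elements $u$, $v$, and $uv$ lie in $Y$, and one of them, say $c$, commutes with neither $a$ nor $b$. The element $c'=c^a\neq c$ has the same properties. Now
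\[
ab=(ac)(c^{-1}b)=(ac')(c'^{-1}b)
\]
gives three factorizations with all factors in $W'$, and the claim follows from \eqref{eq:three}.

Hence $Y=S_i\setminus\{1\}$, and $W\subseteq W'$ because $G$ is transitive on $\Omega$. Finally, $w(x)$ is the least $k$ such that $x$ is a product of $k$ elements of $W$.
\end{proof}

\subsection{Colorings}

A \emph{color} is a conjugacy class of $G$ contained in $W\cup\{1\}$. Each nontrivial color $\kappa$ meets $S_i$ in a single $N_G(S_i)$-orbit, of size $|\kappa|/t$. A \emph{coloring} is a function from $\Omega$ to the set of colors. The coloring of $x\in K$ is $i\mapsto x_i^G$. In this way, every $G$-class in $K$ gives a $G$-orbit of colorings, and every orbit of colorings arises. Let $n_\kappa(x)$ be the number of coordinates of $x$ with color $\kappa$.

\begin{lemma}\label{lem:colorings}
The following are determined:
\begin{enumerate}
\item the functions $n_\kappa$;
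\item the partition of the $G$-classes in $K$ according to their orbits of colorings, and the lengths of these orbits;
\item for colors $\kappa\neq\lambda$, the map on orbits of colorings that replaces every occurrence of $\kappa$ by $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weight}, the colors and the maximal weight $t$ are determined. If $\kappa$ is nontrivial, then $n_\kappa(x)$ is the number of $a\in\kappa$ with $w(xa^{-1})<w(x)$, which is a sum of class multiplication coefficients. The trivial color occurs $t-w(x)$ times. This proves (1).

Call two classes $\cC,\cD\subseteq K$ adjacent if $\cD\subseteq\cC W$. This relation is determined. It says that each element of $\cC$ can be changed into an element of $\cD$ by altering one coordinate. Such an alteration preserves the coloring if and only if it preserves all the numbers $n_\kappa$. Moreover, any two elements with the same coloring are joined by a sequence of alterations that preserve it. Hence two classes give the same orbit of colorings if and only if they are joined by a sequence of adjacent classes on which every $n_\kappa$ is constant. The length of the orbit is the total size of the classes giving it, divided by $\prod_{\kappa\neq\{1\}}(|\kappa|/t)^{n_\kappa}$. This proves (2).

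For (3), start with any class giving the orbit. Pass to an adjacent class on which $n_\kappa$ is smaller by one and $n_\lambda$ is larger by one, and repeat until $n_\kappa=0$. The final class gives the required orbit.
\end{proof}

\subsection{The Orbits of $P$}

For a nonabelian simple group $S$ and subgroups $B\leq A\leq\Out(S)$ with $B$ a $p$-group, we define two invariants.
\begin{itemize}
\item $\Pi(B)$ is the set of primes $r\neq p$ such that $B$ fixes a class of nontrivial $r$-elements of $S$.
\item $\cF(A,B)$ is the union of the $p$-regular classes of $S$ that are fixed by some $A$-conjugate of $B$.
\end{itemize}
Let $A_i$ and $B_i$ be the images of $N_G(S_i)$ and $N_P(S_i)$ in $\Out(S_i)$. Define $\Omega^*$, $A_j^*$, and $B_j^*$ in the same way for $K^*$.

\begin{proposition}\label{prop:orbits}
There is a bijection $\Delta\mapsto\Delta^*$ from the $P$-orbits on $\Omega$ to the $P^*$-orbits on $\Omega^*$ such that, for $i\in\Delta$ and $j\in\Delta^*$,
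\[
\Pi(B_i)=\Pi(B_j^*)\quad\hbox{and}\quad|\cF(A_i,B_i)|=|\cF(A_j^*,B_j^*)|.
\]
\end{proposition}

\begin{proof}
Since $|S_i|$ is not a prime power, we can fix two distinct nontrivial colors $\kappa_1$ and $\kappa_2$. Identify a subset $\Delta\subseteq\Omega$ with the coloring that is $\kappa_1$ on $\Delta$ and trivial elsewhere. Identify a pair of subsets $\Delta\subseteq\Theta$ with the coloring that is $\kappa_1$ on $\Delta$, is $\kappa_2$ on $\Theta\setminus\Delta$, and is trivial elsewhere. By Lemma \ref{lem:colorings}, the $G$-orbits of subsets and of pairs are determined, along with their lengths and the sizes of the subsets involved. So are the maps sending the orbit of $(\Delta,\Theta)$ to $\Delta^G$ and to $\Theta^G$, and the map sending a class in $K$ to the orbit of its supports.

We twice use the following consequence of Sylow's theorem, in which $G_\Theta$ is the setwise stabilizer of $\Theta$:
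\begin{equation}\label{eq:sylow}
\hbox{if $P\leq G_\Theta$ and $X\leq G_\Theta$ has $p'$-index in $G$, then a $G_\Theta$-conjugate of $X$ contains $P$.}
\end{equation}

Let $\mathcal P$ be the set of $G$-orbits of nonempty subsets that have $p'$-length. These are the orbits of the nonempty $P$-invariant subsets. For $O,O'\in\mathcal P$, write $O\preceq O'$ if some pair $\Delta\subseteq\Theta$ with $\Delta\in O$ and $\Theta\in O'$ has an orbit of $p'$-length. This relation is determined. If $\Theta$ is $P$-invariant, then \eqref{eq:sylow} shows that $O\preceq\Theta^G$ if and only if $O$ contains a $P$-invariant subset of $\Theta$. Consequently $\Theta$ is a single $P$-orbit if and only if $\Theta^G$ is minimal in $\mathcal P$.

Fix a minimal $O\in\mathcal P$, consisting of subsets of size $d$. A nonempty $P$-invariant set $\Theta$ is a union of $P$-orbits belonging to $O$ if and only if $O$ is the only minimal element of $\mathcal P$ below $\Theta^G$. The number of $P$-orbits belonging to $O$ is the largest value of $|\Theta|/d$ for such a set $\Theta$, and so it is determined. We may therefore choose a bijection $\Delta\mapsto\Delta^*$ such that the $G$-orbit of $\Delta$ corresponds to the $G^*$-orbit of $\Delta^*$.

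Let $\Delta$ be a $P$-orbit, let $i\in\Delta$, and let $\kappa$ be a nontrivial $p$-regular color. We claim that $\kappa\cap S_i\subseteq\cF(A_i,B_i)$ if and only if there is a stable class $x^G\subseteq K$ whose supports lie in $\Delta^G$ and whose nontrivial coordinates all have color $\kappa$.

If $N_P(S_i)$ fixes an $S_i$-class in $\kappa$, then the product of the distinct $P$-conjugates of that class is a $P$-invariant $K$-class of the required form. Conversely, given such a stable class, choose $x$ in it with support $\Delta$. The stabilizer of $x^K$ in $G$ has $p'$-index and lies in $G_\Delta$. By \eqref{eq:sylow} we may assume that $P$ fixes $x^K$. Then $N_P(S_i)$ fixes the $S_i$-class of $x_i$, which proves the claim.

By the claim and Lemma \ref{lem:stable}, the colors making up $\cF(A_i,B_i)$ correspond to those making up $\cF(A_j^*,B_j^*)$. Corresponding colors have the same size, and the orders of their elements have the same prime divisors. The result follows.
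\end{proof}

\section{The Proof of Theorem A}\label{sec:proof}

\subsection{The Statement for Simple Groups}\label{sec:simple}

In view of Lemma \ref{lem:sections} and Proposition \ref{prop:orbits}, we need the following.

\begin{theorem}\label{thm:simple}
Let $S$ be a nonabelian simple group. Let $B\leq A$ and $B^*\leq A^*$ be subgroups of $\Out(S)$, where $B$ and $B^*$ are $p$-groups. If $\Pi(B)=\Pi(B^*)$ and $|\cF(A,B)|=|\cF(A^*,B^*)|$, then $\nu(B)\cong\nu(B^*)$ and $\nu_0(B)\cong\nu_0(B^*)$.
\end{theorem}

The proof is completed in Section \ref{sec:field}. The second hypothesis is used only through the next observation.

\begin{lemma}\label{lem:separate}
Suppose that $B\leq B^*$ and $B\lhd\Out(S)$. If some $p$-regular class of $S$ is fixed by $B$ but by no $\Out(S)$-conjugate of $B^*$, then $|\cF(A^*,B^*)|<|\cF(A,B)|$.
\end{lemma}

\begin{proof}
Every conjugate of $B^*$ contains $B$, so $\cF(A^*,B^*)\subseteq\cF(A,B)$. The given class lies only in the second set.
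\end{proof}

Theorem \ref{thm:simple} is trivial if $p\nmid|\Out(S)|$. Suppose next that $\Out(S)$ has a normal Sylow $p$-subgroup of order $p$ that moves a $p$-regular class of $S$. Then Lemma \ref{lem:separate} forces $B=B^*$. This applies in the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item $p=2=|\Out(S)|$, and $S$ is alternating, sporadic, or the Tits group. For alternating groups, the two classes of cycles of greatest odd length are interchanged. For the other groups, two classes of elements of odd order are interchanged by \cite{Atlas}.
\item $p=2$ and $S=PSp_{2n}(q)$, with $n\geq1$ and $q\equiv\pm3\pmod 8$. Here $q$ is not a square, and the diagonal automorphism interchanges the two classes of transvections.
\item $p=3$ and $S=PSL_3^\epsilon(q)$, with $(q-\epsilon)_3=3$. Here $q$ is not a cube, and the diagonal automorphisms permute the three regular unipotent classes transitively.
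\end{enumerate}

We regard the alternating group of degree $6$ as $PSL_2(9)$. By the classification, we may assume until the end of Section \ref{sec:field} that $S=\bG^F/Z$ and that neither (b) nor (c) holds. Here $\bG$ is a simple, simply connected algebraic group in characteristic $\ell$, the map $F$ is a Steinberg endomorphism, and $Z=Z(\bG^F)$. We allow $\ell=p$.

We recall the structure of $\Out(S)$ from \cite[Section 2.5]{GLS98}. Let $F_\ell$ be the standard Frobenius map over $\F_\ell$, and let $\Gamma$ be the group of standard algebraic graph automorphisms of $\bG$. Put $\cE=\langle F_\ell\rangle\times\Gamma$, a group of automorphisms of the abstract group $\bG$. For $B_2$ and $F_4$ with $\ell=2$, and for $G_2$ with $\ell=3$, put instead $\cE=\langle\psi\rangle$, where $\psi$ is the exceptional isogeny with $\psi^2=F_\ell$. We may take $F\in\cE$, and then
\[
\Out(S)=D\rtimes E,\qquad E=C_{\cE}(F)/\langle F\rangle,
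\]
where $D$ is the abelian group of outer diagonal automorphisms. Write $\overline B$ for the image of $B$ in $E$.

\subsection{Diagonal Automorphisms}

\begin{lemma}\label{lem:diagonal}
Up to isomorphism, $\nu(B)$ and $\nu_0(B)$ depend only on the conjugacy class of $\overline B$ in $E$.
\end{lemma}

\begin{proof}
Let $D_p=O_p(D)$. The group $BD_p$ is a Sylow $p$-subgroup of $D\overline B$, so its conjugacy class depends only on that of $\overline B$. It suffices to show that $\nu$ and $\nu_0$ take the same values on $B$ and $BD_p$. We may assume that $D_p\neq1$. Then $F$ is a Frobenius map defining $\bG$ over a field $\F_q$ with $p\mid q^2-1$. Let $d\in\{1,2\}$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$.

By \cite[Theorems 5.14 and 5.19]{Mal07}, the normalizer in $\bG^F$ of a Sylow $p$-subgroup normalizes a Sylow $d$-torus of $\bG$. The exceptions there are (b), (c), and certain groups $G_2(q)$, for which $D=1$. As $1$ and $2$ are regular numbers for $(\bG,F)$, the centralizer of this torus is an $F$-stable maximal torus $\bT$. Let $Q\in\Syl_p(S)$ be the image of the chosen Sylow subgroup, and let $\bT_{\rm ad}$ be the image of $\bT$ in the adjoint group.

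The group of inner and diagonal automorphisms of $S$ is $S\,\bT_{\rm ad}^F$. Hence $U=O_p(\bT_{\rm ad}^F)$ maps onto $D_p$. Since $N_S(Q)$ normalizes $U$, the product $QU$ is a $p$-group, and so $QU\cap S=Q$. Furthermore,
\[
[N_S(Q),U]\leq U\cap S\leq Q.
\]
Thus $U$ centralizes $N_S(Q)/Q$. Let $R_1\geq QU$ be a Sylow $p$-subgroup of the preimage of $BD_p$ in $\Aut(S)$, and let $R$ be the preimage of $B$ in $R_1$. Then $R_1=RU$, so $R$ and $R_1$ have the same fixed points on $N_S(Q)/Q$.
\end{proof}

\subsection{Field and Graph Automorphisms}\label{sec:field}

Let $\Sigma$ be the preimage of $\overline B$ in $C_\cE(F)$, and let $H=\bG^\Sigma$ be its group of fixed points. The group $\Sigma$ is nilpotent, since it is a central extension of a $p$-group. So when $\cE=\langle F_\ell\rangle\times\Gamma$, the projection of $\Sigma$ to $\Gamma$ has order $1$, $2$, or $3$. Also $\Sigma\cap\Gamma$ embeds in $\overline B$. It follows that one of the following holds.
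\begin{enumerate}[label={\rm(\roman*)}]
\item $\Sigma$ is generated by a Steinberg endomorphism, and $H$ is an untwisted or twisted form of $\bG$.
\item $\Sigma=\langle F_\ell^m\rangle\times\langle\gamma\rangle$, where $\gamma\in\Gamma$ has order $p$. We then call $H$ \emph{folded}.
\end{enumerate}
In case (ii), $\bG$ has type $A_{n-1}$, $D_n$, or $E_6$ with $p=2$, or type $D_4$ with $p=3$. The order of $H$ is then that of
\[
Sp_{2\lfloor n/2\rfloor}(\ell^m),\quad Sp_{2n-2}(\ell^m),\quad F_4(\ell^m),\quad\hbox{or}\quad G_2(\ell^m),
\]
respectively; see \cite[Theorem 1.15.2]{GLS98}. In all cases we write $q_0=\ell^m$ for the parameter in the usual name of $H$, as in $SU_n(q_0)$, or in ${}^2B_2(q_0)$ with $m$ odd. We write $\pi(H)$ for the set of primes dividing $|H|$, and $\ord_r(a)$ for the order of $a$ modulo $r$.

\begin{lemma}\label{lem:primes}
We have $\Pi(B)\setminus\{\ell\}=\pi(H)\setminus\{p,\ell\}$.
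\end{lemma}

\begin{proof}
Centralizers of semisimple elements in $\bG$ are connected. Hence semisimple elements of $\bG^F$ that are conjugate in $\bG$ are conjugate in $\bG^F$. So $D$ fixes every semisimple class of $S$, and $B$ acts on these classes through $\overline B$. Let $r\neq p,\ell$ be a prime.

Suppose that $r\in\pi(H)$. Then $H$ contains an $r$-element outside $Z$. Indeed, in case (i) a central Sylow $r$-subgroup would be a direct factor of $H$, whereas $H$ is generated by $\ell$-elements. In case (ii), $H\cap Z$ is a $p$-group. The image of such an element lies in a class of $S$ fixed by $\overline B$, so $r\in\Pi(B)$.

Conversely, suppose that $\overline B$ fixes a class of nontrivial $r$-elements of $S$. The classes of $r$-elements of $\bG^F$ above it are permuted transitively by $O_r(Z)$. Their number is therefore prime to $p$, and $\overline B$ fixes one of them. The $\bG$-class containing it is $\Sigma$-stable. By the Lang--Steinberg theorem, $r$ divides $|\bG^{F_0}|$ for every Steinberg endomorphism $F_0\in\Sigma$. This settles case (i).

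In case (ii), we take $F_0=F_\ell^m$ and $F_0=F_\ell^m\gamma$. Thus $r$ divides the orders of both the untwisted and the twisted form over $\F_{q_0}$. We may assume that $r$ is odd. Put $d=\ord_r(q_0)$. The order formulas give the following. In type $A_{n-1}$ we have $d\leq n$, and $2d\leq n$ if $d$ is odd. In type $D_n$ with $p=2$, the prime $r$ cannot divide both $q_0^n-1$ and $q_0^n+1$, so $d\mid 2i$ for some $i<n$. In type $E_6$, the number $d$ divides $8$ or $12$. In type $D_4$ with $p=3$, it divides $6$. In each case $r\in\pi(H)$.
\end{proof}

We now identify $H$ from its prime divisors, following the method of Artin as developed in \cite{KLST90}. Recall Zsigmondy's theorem: if $a\geq2$, $k\geq3$, and $(a,k)\neq(2,6)$, then there is a prime $r$ with $\ord_r(a)=k$. Necessarily $r>k$.

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Define $\Sigma^*$, $H^*$, and $m^*$ from $B^*$. The ratio $m^*/m$ is an integral power of $p$, and Lemma \ref{lem:primes} gives
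\begin{equation}\label{eq:primes}
\pi(H)\setminus\{p,\ell\}=\pi(H^*)\setminus\{p,\ell\}.
\end{equation}
Suppose that $H$ and $H^*$ have the same Lie type and that $m=m^*$. If $F$ is untwisted, then $\Sigma$ and $\Sigma^*$ are conjugate under $\Gamma$. If $F$ is twisted, then $E$ is cyclic and $|\overline B|=|\overline{B^*}|$. In both situations we are done by Lemma \ref{lem:diagonal}, so we exclude this case.

Let $h$ be the largest index of a cyclotomic polynomial $\Phi_h(q_0)$ in the order formula for $H$, and put $k=hm\geq2$. Every prime $r\neq\ell$ dividing $|H|$ satisfies $\ord_r(\ell)\leq k$, and every prime with $\ord_r(\ell)=k$ divides $|H|$. Define $h^*$ and $k^*$ similarly. The types of $H$ and $H^*$ can differ only in the cases of the following table, which lists the values of $h$.
\begin{center}
\begin{tabular}{clcccc}
row & $\bG$ & $p$ & untwisted & twisted & folded\\ \hline
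1 & $A_{n-1}$, $n\geq3$ odd & $2$ & $n$ & $2n$ & $n-1$\\
2 & $A_{n-1}$, $n\geq4$ even & $2$ & $n$ & $2n-2$ & $n$\\
3 & $D_n$, $n\geq4$ & $2$ & $2n-2$ & $2n$ & $2n-2$\\
4 & $E_6$ & $2$ & $12$ & $18$ & $12$\\
5 & $D_4$ & $3$ & $6$ & $12$ & $6$\\
6 & $B_2$, $G_2$, $F_4$ with $\cE=\langle\psi\rangle$ & $2$ & $4,6,12$ & $4,6,12$ & none
\end{tabular}
\end{center}

(1) Suppose that $k\neq k^*$, say $k^*<k$. If $(\ell,k)\neq(2,6)$, choose a prime $r$ with $\ord_r(\ell)=k$. Then $r\geq5$. If $p\geq5$, the two types agree, so $p\mid k$ and $r>p$. Thus $r\neq p$ in all cases, and \eqref{eq:primes} fails.

Hence $\ell=2$, $k=6$, and $k^*\leq5$. Since $h\mid6$ and $h^*\leq5$, the group $\bG$ has type $A_1$, $A_2$, or $A_3$. In type $A_1$ we have $p=3$, $H=SL_2(8)$, and $H^*=SL_2(2)$, contrary to \eqref{eq:primes}. In the other two types $p=2$, so $m/m^*$ is a power of $2$. The possible groups, with their odd prime divisors, are as follows.
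\begin{center}
\begin{tabular}{lll}
$\bG$ & $H$ & $H^*$\\ \hline
$A_2$ & $SL_3(4)$: $3,5,7$;\quad $SU_3(2)$: $3$ & $Sp_2(2)$: $3$;\quad $SL_3(2)$: $3,7$;\quad $Sp_2(4)$: $3,5$\\
$A_3$ & $SU_4(2)$: $3,5$ & $SL_4(2)$: $3,5,7$;\quad $Sp_4(2)$: $3,5$
\end{tabular}
\end{center}
By \eqref{eq:primes}, in both types $\Sigma=\langle F_2\gamma\rangle$ and $\Sigma^*=\langle F_2,\gamma\rangle$. Since $\ell=p$, we have $N_S(Q)/Q\cong\bT^F/Z$, where $Q$ is the standard Sylow subgroup and $\bT$ is the standard maximal torus. By coprime action, $\nu(B)$ is isomorphic to the image of $\bT^\Sigma$ in $\bT^F/Z$, and similarly for $B^*$.

In type $A_2$ we have $\bT^{\Sigma^*}\leq\bT^\Sigma=Z(\bG)$. So $\nu(B)=\nu(B^*)=1$, and the subgroups $\nu_0(B)$ and $\nu_0(B^*)$ are trivial as well. In type $A_3$, the group $\Out(S)=E$ is abelian. The class of $\mathrm{diag}(\omega,\omega,\omega,1)$, with $\omega$ of order $3$, is fixed by $F_2\gamma$ but not by $\gamma$. This case is therefore excluded by Lemma \ref{lem:separate}.

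(2) Suppose that $k=k^*$. Then the types differ, and $h/h^*$ is an integral power of $p$. The first table shows that, after interchanging $B$ and $B^*$ if necessary, the types and parameters are as follows.
\begin{center}
\begin{tabular}{cllc}
row & $H$ & $H^*$ & $d$\\ \hline
1 & $A_{n-1}(a^2)$ & ${}^2A_{n-1}(a)$ & $2n-2$\\
2 & $A_{n-1}(a)$ & $C_{n/2}(a)$ & $n-1$\\
3 & $D_n(a)$ & $B_{n-1}(a)$ & $n$, if $n$ is odd\\
4 & $E_6(a)$ & $F_4(a)$ & $9$\\
5 & $D_4(a)$ & $G_2(a)$ & $4$\\
6 & $G_2(a)$, $F_4(a)$ & ${}^2G_2(a)$, ${}^2F_4(a)$ & $3$\\
6 & $B_2(a)$ & ${}^2B_2(a)$ &
\end{tabular}
\end{center}
Each listed $d$ satisfies $d\geq3$ and $d\neq6$, so there is a prime $r$ with $\ord_r(a)=d$. This prime exceeds $3$, divides $|H|$, and does not divide $|H^*|$, contrary to \eqref{eq:primes}. In the last line, $r=3$ gives the same contradiction.

There remains row 3 with $n$ even, where $p=2$. If $\ell$ is odd, then $S$ has self-normalizing Sylow $2$-subgroups \cite{Kon05}, and $\nu(B)=\nu(B^*)=1$. Let $\ell=2$, so that $Z=1$ and $D=1$. We have $\Sigma=\langle F_2^m\rangle$ and $\Sigma^*=\langle F_2^m,\gamma\rangle$. If $m=1$, then $\bT^\Sigma=1$, and again $\nu(B)=\nu(B^*)=1$.

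Finally, let $m\geq2$. The values of the fundamental characters identify the semisimple classes of $\bG$ with the points of $\overline{\F}_2^{\,n}$ \cite[Section 6]{Ste65}. Here $F_2$ squares the coordinates, and $\Gamma$ permutes them as it permutes the nodes of the Dynkin diagram. Choose a point of $\F_{2^m}^n$ whose coordinates at the three end nodes are pairwise distinct. The corresponding class of $S$ is fixed by $B$ and by no nontrivial element of $\Gamma$. As $B$ is central in $\Out(S)$, this case is excluded by Lemma \ref{lem:separate}.
\end{proof}

\begin{theorem}\label{thm:nonabelian}
If $K/L$ is a nonabelian chief factor of $G$, then $\cN(K/L)$ and $\cN_0(K/L)$ are determined up to isomorphism.
\end{theorem}

\begin{proof}
We may assume that $L=1$. Since $K\cong K^*$, all simple factors of these two groups can be identified with one simple group $S$. Apply Theorem \ref{thm:simple} to each pair of orbits given by Proposition \ref{prop:orbits}, and then use Lemma \ref{lem:sections}(2).
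\end{proof}

\subsection{Abelian Chief Factors}

Let $V$ be a minimal normal subgroup of $G$ that is an $r$-group, where $r\neq p$ is prime. Then $C_V(P)\neq1$ if and only if $V$ contains a nontrivial class of $G$ of $p'$-size. So it is determined whether $\cN(V)$ is trivial. Under a further hypothesis, we can recover its order.

\begin{proposition}\label{prop:abelian}
Suppose that $N$ and $N^*$ induce $r$-groups of automorphisms on $C=C_V(P)$ and $C^*=C_{V^*}(P^*)$, respectively. Then $|C|=|C^*|$.
\end{proposition}

\begin{proof}
Let $\F=\overline{\F}_p$, and write $X^+$ for the sum of a subset $X$ in a group algebra. A $G$-class in $V$ meets $C$ if and only if it has $p'$-size. In that case the intersection is a single $N$-orbit, by Burnside's fusion lemma. Using the Brauer homomorphism, we see that the structure constants of the algebra $(\F C)^N$ in its basis of orbit sums are class multiplication coefficients of $G$, reduced modulo $p$. We thus obtain an algebra isomorphism $(\F C)^N\to(\F C^*)^{N^*}$ that matches the orbit sums.

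Let $U\leq C$ be $N$-invariant, and put $e=U^+/|U|$, so that $e\F C\cong\F[C/U]$. Let $O$ be an $N$-orbit in $C$, with image $\overline O$ in $C/U$. Then $eO^+$ corresponds to a nonzero multiple of $\overline O{}^+$. We claim that $eO^+$ is a unit of $e(\F C)^N$ if and only if $|\overline O|=1$.

One direction is clear. Suppose that $|\overline O|>1$, and let $M\neq1$ be the subgroup generated by the quotients of elements of $\overline O$. Since $N$ acts as an $r$-group, $M$ has an $N$-invariant subgroup $M_0$ of index $r$. The image of $\overline O$ modulo $M_0$ is an orbit of length greater than $1$ inside one coset of $M/M_0$, so it is the whole coset. The fibers over this image have equal size. Hence a homomorphism $C/U\to\F^\times$ that is trivial on $M_0$ but not on $M$ sends $\overline O{}^+$ to $0$. This proves the claim.

Let $U_1/U=C_{C/U}(N)$. By the claim, $U_1$ is the union of the orbits $O$ for which $eO^+$ is a unit, and $[U_1:U]$ is the number of distinct lines $\F eO^+$ spanned by these units. Now suppose that the orbits in $U$ correspond to those in an $N^*$-invariant subgroup $U^*\leq C^*$ of the same order. Then the same holds for $U_1$ and $U_1^*$. We start with $U=1$ and repeat. Since $U_1>U$ unless $U=C$, and likewise in $C^*$, we conclude that $|C|=|C^*|$.
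\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem A]
Fix a chief series of $G$ and the corresponding chief series of $G^*$. By Lemma \ref{lem:sections}(1), the composition factors of $N$ are those of $P$ together with those of the groups $\cN(K/L)$.

If $K/L$ is nonabelian, then $\cN(K/L)$ is determined up to isomorphism by Theorem \ref{thm:nonabelian}. If $K/L$ is a $p$-group, then $\cN(K/L)=1$. If $K/L$ is an $r$-group with $r\neq p$, then $\cN(K/L)$ is a subgroup of $K/L$, and it is determined whether this subgroup is trivial. When $K/L$ is cyclic, this gives its order. Statements (1) and (2) follow.

For (4), note that if $[N:P]$ is a prime power, then so is $[N^*:P^*]$, by (1). We may therefore assume that $N/P$ and $N^*/P^*$ are both nilpotent. A nilpotent group induces an $r$-group on each normal section that is an $r$-group. So Proposition \ref{prop:abelian} applies in $G/L$ to every abelian chief factor $K/L$ of order prime to $p$, and we obtain $|N|=|N^*|$.

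For (3), let $Y=O_{p'}(C_G(P))$, so that $PC_G(P)=P\times Y$ and $Y\lhd N$. For a factor $K/L$ of the series, use bars for images in $G/L$, and put $Y(K/L)=\overline{Y\cap K}=\overline Y\cap\overline K$. This is a normal subgroup of $\cN_0(K/L)$, and
\[
[N:PC_G(P)]=\prod_{K/L}\,[\cN(K/L):\cN_0(K/L)]\cdot[\cN_0(K/L):Y(K/L)].
\]
The first index is $1$ when $K/L$ is abelian, and is determined by Theorem \ref{thm:nonabelian} otherwise.

A prime $r\neq p$ divides the second index if and only if some $r$-element of $C_{\overline K}(\overline P)$ lies outside $\overline Y$. By Burnside's fusion lemma, an element of $C_{\overline G}(\overline P)$ that is conjugate into $\overline Y$ is conjugate into it under $\overline N$, and so lies in $\overline Y$. The classes of $G$ that meet $Y$ are the $p$-regular classes of $p'$-size. Hence $r$ divides the second index if and only if $\overline K$ contains a $\overline G$-class of $r$-elements, of $p'$-size, that is not the image of a $p$-regular class of $G$ of $p'$-size. This condition is determined, and (3) follows.
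\end{proof}

\end{document}
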